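\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\FI}{{\mathscr{FI}}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Coh}{\FI_G\text{-}\mathrm{Mod}^{coh}}

\title{Degree-Wise Coherence of $\FI_G$-modules via Supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Ramos says that an $\FI_G$-module generated in finite degree is degree-wise coherent exactly when its torsion is confined to finitely many degrees. We give a short, self-contained proof, for every group $G$ and every commutative ring, which uses no homological algebra. Both implications follow from one lemma on the supports of vectors in a representation of the infinite symmetric group. We then deduce that degree-wise coherent modules form an abelian category, and recover the Noetherian property.
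\end{abstract}

\maketitle

\section{Introduction}

Write $\FI$ for the category of the sets $[n]=\{1,\ldots,n\}$ and the injections between them. Functors from $\FI$ to modules over a commutative ring $k$ are the \textbf{$\FI$-modules} of Church, Ellenberg, and Farb \cite{CEF}. Labeling each point in the source of an injection by an element of a group $G$ produces a category $\FI_G$, whose representations, the \textbf{$\FI_G$-modules}, were studied by Sam and Snowden \cite{SS}.

Finitely generated $\FI_G$-modules are Noetherian when $k$ is Noetherian and $G$ is polycyclic-by-finite \cite{CEFN,SS}. For general $k$ and $G$ it is better to bound the degrees of generators and relations, and to ignore their number. A module admitting such bounds is called \textbf{degree-wise coherent}. Ramos showed that the condition on relations can be traded for a condition on the \textbf{torsion degree} $\td(V)$, the supremum of the degrees in which a nonzero element of $V$ is killed by some morphism of $\FI_G$. This settled a conjecture of Li. Our purpose is to give an elementary proof of this result.

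\begin{thmab}[Ramos {\cite[Theorem A]{R2}}]\label{main}
For any group $G$ and any commutative ring $k$, an $\FI_G$-module $V$ generated in finite degree is degree-wise coherent if and only if $\td(V)<\infty$.
\end{thmab}

The ``only if'' direction goes back to the combinatorial saturation theorem of Church and Ellenberg \cite[Theorem E]{CE}, which was extended to $\FI_G$ in \cite{R1}. Li \cite{L1} and Gan \cite{G} later found homological proofs, which bound torsion and Castelnuovo--Mumford regularity by a simultaneous induction; see also Church \cite{C}. The proof of the ``if'' direction in \cite{R2} uses the saturation theorem, the derived functors of the iterated derivative, a form of Nagpal's shift theorem, and finiteness of regularity. Li gave a shorter version \cite[Theorem 3.7]{L2}, which still rests on the saturation theorem, as well as on homological estimates such as those of \cite{LY}.

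None of these results is used here. We regard a free module generated in degree $\leq d$ as a single representation of the infinite symmetric group, in which each vector involves a finite set of points, its support. Lemma \ref{key} says that a vector in \emph{any} subrepresentation is a sum of vectors of that subrepresentation, each supported on at most $2d$ of the original points. It is proven by using transpositions to remove one point at a time. Each direction of Theorem \ref{main} is then a single application of the lemma, and each comes with an explicit bound (Theorem \ref{bounds}).

The following consequence, due independently to Ramos and Li, can now also be obtained without homological algebra.

\begin{thmab}[{\cite[Theorem B]{R2}, \cite[Proposition 3.4]{L2}}]\label{abel}
For any group $G$ and any commutative ring $k$, the degree-wise coherent $\FI_G$-modules form an abelian category.
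\end{thmab}

The ingredients of Lemma \ref{key} have a history. The projection on which we induct is the derivative of \cite{CE} in the case of a free module, and an induction along such a projection already appears in \cite{CEFN}. The operators $1-(a\ b)$ are central to \cite{CE}, and products of such differences are classical in the theory of integral designs \cite{GJ,GLL}. The closest relative of the lemma that we know is in the work of Hofman and R\'o\.zycki \cite{HR} on linear equations with data. They express weighted hypergraphs through ``simple'' ones, which they construct from permuted copies of a given hypergraph; see also \cite{GHL}. What we add is the short induction for arbitrary subrepresentations, and the observation that it yields both halves of Theorem \ref{main}.

In the last section we apply the same results to the Noetherian property. We do not revisit the applications to local cohomology given in \cite{R2}.

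\section{Preliminaries}

\subsection{Elementary definitions}

Fix a group $G$ and a commutative ring $k$. Our terminology for $\FI_G$-modules follows \cite{R2}.

\begin{definition}
The objects of $\FI_G$ are the sets $[n]$, $n\geq 0$. A morphism $(f,g):[n]\to[m]$ consists of an injection $f:[n]\to[m]$ and a function $g:[n]\to G$. Composition is given by
\[
(f,g)\circ(f',g')=\big(f\circ f',\ x\mapsto g'(x)\,g(f'(x))\big).
\]
An \textbf{$\FI_G$-module} is a functor $V$ from $\FI_G$ to $k$-modules, and $V_n$ denotes its value on $[n]$.
\end{definition}

We identify an injection $f$ with the morphism $(f,1)$. In this way the symmetric group $\Sym_n$ is a subgroup of the automorphism group $G_n$ of $[n]$. Every morphism $[n]\to[m]$ is the standard inclusion followed by an element of $G_m$.

\begin{definition}
For a $kG_r$-module $W$, let $M(W)$ be the $\FI_G$-module with
\[
M(W)_n=k[\Hom_{\FI_G}([r],[n])]\otimes_{kG_r}W.
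\]
A direct sum of such modules with $r\leq d$ is \textbf{free of degree $\leq d$}. A module $V$ is \textbf{generated in degree $\leq d$} if it is generated by $V_0,\ldots,V_d$. Equivalently, there is a \textbf{presentation}
\[
0\to K\to F\to V\to 0
\]
with $F$ free of degree $\leq d$. If, for some finite $d$, there is such a presentation with $K$ generated in finite degree, then $V$ is \textbf{degree-wise coherent}.
\end{definition}

\begin{definition}
An element of $V_n$ is \textbf{torsion} if, for some $m\geq n$, it is killed by one morphism $[n]\to[m]$, and hence by all of them. The \textbf{torsion degree} $\td(V)$ is the supremum of those $n$ for which $V_n$ has a nonzero torsion element. It is $-\infty$ if there are none.
\end{definition}

\subsection{Supports}

For an infinite set $\Omega$, let $\Sym_\Omega$ be the group of permutations of $\Omega$ which move finitely many points.

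\begin{definition}\label{graded}
An \textbf{$\Omega$-graded module of degree $\leq d$} is a $k\Sym_\Omega$-module $X$ with a decomposition into $k$-submodules
\[
X=\bigoplus_{A\subseteq\Omega,\ |A|\leq d}X^A,
\]
such that $\sigma X^A=X^{\sigma A}$ for all $\sigma\in\Sym_\Omega$, and $\sigma$ acts trivially on $X^A$ whenever it fixes $A$ pointwise. The \textbf{support} $\supp(x)$ of $x\in X$ is the union of the finitely many sets $A$ at which $x$ has a nonzero component.
\end{definition}

Thus $\supp(\sigma x)=\sigma(\supp(x))$, and a transposition of two points outside $\supp(x)$ fixes $x$.

For $a\in\Omega$, let $\pi_a$ be the projection of $X$ onto $\bigoplus_{A\ni a}X^A$. It commutes with the permutations fixing $a$, and it kills $x$ exactly when $a\notin\supp(x)$. When $d\geq1$, relabeling the summand $X^A$ by $A\setminus\{a\}$ makes $\pi_aX$ an $(\Omega\setminus\{a\})$-graded module of degree $\leq d-1$. The support of a vector in this grading is its support in $X$ with $a$ deleted.

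Free modules give examples, with $\Omega=\{1,2,\ldots\}$. Let $F$ be free of degree $\leq d$. The right action of $G_r$ on morphisms $(f,g)$ does not change the image of $f$. Hence $F_n=\bigoplus_{A\subseteq[n]}F^A$, where $F^A$ is spanned by the tensors $(f,g)\otimes w$ with $\im f=A$. The standard inclusions therefore give a chain $F_0\subseteq F_1\subseteq\cdots$. Since a permutation $\sigma$ sends $(f,g)\otimes w$ to $(\sigma f,g)\otimes w$, the union $F_\infty$ is an $\Omega$-graded module of degree $\leq d$, and
\[
F_n=\{x\in F_\infty\mid\supp(x)\subseteq[n]\}.
\]

A map $\phi:P\to F$ of free modules induces an equivariant map $P_\infty\to F_\infty$, and
\begin{equation}\label{shrink}
\supp(\phi(p))\subseteq\supp(p).
\end{equation}
Indeed, after a permutation we may assume $\supp(p)=[j]$, and $\phi(P_j)\subseteq F_j$.

Finally, a submodule $K\subseteq F$ gives a $k\Sym_\Omega$-submodule $K_\infty=\bigcup_nK_n$ of $F_\infty$. By the definition of torsion,
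\begin{equation}\label{tors}
\{\text{torsion elements of }(F/K)_n\}=(K_\infty\cap F_n)/K_n.
\end{equation}

\section{Degree-wise coherence}

\subsection{Supports and torsion}

As a model for the next lemma, consider the vectors with coefficient sum zero in the free $k$-module with basis $e_1,e_2,\ldots$. One removes a point $a$ from the support of such a vector by subtracting a multiple of $e_a-e_c$, where $c$ is another point of the support. Repeating this writes the vector as a sum of vectors with coefficient sum zero, each supported on two points. The same procedure works in general.

\begin{lemma}\label{key}
Let $X$ be an $\Omega$-graded module of degree $\leq d$, and let $L\subseteq X$ be a $k\Sym_\Omega$-submodule. Then every $x\in L$ is a sum of elements of $L$ whose supports are subsets of $\supp(x)$ of size at most $2d$.
\end{lemma}

\begin{proof}
Put $S=\supp(x)$. We induct on $d$, for all $\Omega$ at once, and for fixed $d$ on $|S|$. There is nothing to prove if $|S|\leq2d$, which is always the case when $d=0$. So assume $d\geq1$ and $|S|>2d$, and fix $a\in S$.

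The case $d-1$, applied to $\pi_aL\subseteq\pi_aX$, gives
\[
\pi_ax=y_1+\cdots+y_s,\qquad y_i\in\pi_aL,
\]
where $y_i$ is supported, as an element of $X$, in a set $T_i$ with $a\in T_i\subseteq S$ and $|T_i|\leq 2d-1$. Choose $c_i\in S\setminus T_i$, and set
\[
z_i=y_i-(a\ c_i)\,y_i.
\]

We claim that $z_i\in L$. Write $y_i=\pi_aw$ with $w\in L$, and pick $b\in\Omega$ outside $S\cup\supp(w)$. The support of $w-y_i$ contains neither $a$ nor $b$, so
\[
y_i-(a\ b)\,y_i=w-(a\ b)\,w\in L.
\]
The transposition $(b\ c_i)$ fixes $y_i$ and conjugates $(a\ b)$ to $(a\ c_i)$. It therefore carries this element of $L$ to $z_i$, which proves the claim.

Each $z_i$ is supported in $T_i\cup\{c_i\}$, a subset of $S$ of size at most $2d$. The support of $(a\ c_i)\,y_i$ omits $a$, so $\pi_az_i=y_i$. It follows that $x-\sum_iz_i$ is an element of $L$ supported in $S\setminus\{a\}$, and the induction on $|S|$ applies to it.
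\end{proof}

Theorem \ref{main} is immediate from the following quantitative statement.

\begin{theorem}\label{bounds}
Let $0\to K\to F\to V\to0$ be any presentation with $F$ free of degree $\leq d$.
\begin{enumerate}
\item If $\td(V)<\infty$, then $K$ is generated in degree $\leq\max\{2d,\td(V)+1\}$.
\item If $K$ is generated in degree $\leq r$, where $r\geq1$, then $\td(V)\leq2r-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $m=\max\{2d,\td(V)+1\}$, so that $K_\infty\cap F_m=K_m$ by \eqref{tors}. Let $x\in K_n$ with $n>m$. By Lemma \ref{key}, $x$ is a sum of elements of $K_\infty$, each supported on at most $2d\leq m$ points of $[n]$. Each summand is carried by some element of $\Sym_n$ into $K_\infty\cap F_m=K_m$. Hence $x$ lies in the submodule generated by $K_m$.

(2) By \eqref{tors}, it is enough to show that $K_n\cap F_{n-1}=K_{n-1}$ for all $n\geq2r$. Choose a map $\phi:P\to F$ with image $K$, where $P$ is free of degree $\leq r$. Given $p\in P_n$ with $\phi(p)\in F_{n-1}$, we must show that $\phi(p)\in K_{n-1}$. Since $p-\pi_np\in P_{n-1}$, we may replace $p$ by $\pi_np$. Then $p$ belongs to
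\[
L=\{q\in\pi_nP_\infty\mid\pi_n\phi(q)=0\},
\]
which is a $k\Sym_{\Omega\setminus\{n\}}$-submodule of $\pi_nP_\infty$. As $\pi_nP_\infty$ has degree $\leq r-1$, Lemma \ref{key} writes $p$ as a sum of elements $q\in L$, each supported on $n$ together with at most $2r-2$ points of $[n-1]$.

For such a $q$, choose $c\in[n-1]$ outside its support; this is possible because $n\geq2r$. The support of $\phi(q)$ omits $c$ by \eqref{shrink}, and it omits $n$ because $q\in L$. Therefore
\[
\phi(q)=(n\ c)\,\phi(q)=\phi\big((n\ c)\,q\big)\in\phi(P_{n-1})=K_{n-1}.
\]
Summing over $q$ gives $\phi(p)\in K_{n-1}$.
\end{proof}

\begin{remark}
We make no claim of novelty for the bounds. The first agrees with Li's bound on the first homological degree \cite{L1,L2}. The second should be compared with the bound $r+\min\{r,d\}-1$ of \cite{CE}, which is finer when $d<r-1$. The two agree when $d=r-1$, and the example in the introduction of \cite{CE} shows that $2r-2$ is the best possible bound in terms of $r$ alone.
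\end{remark}

\subsection{The category $\Coh$}

Let $\Coh$ be the full subcategory of $\FI_G$-modules formed by the degree-wise coherent ones. It contains $0$ and is closed under finite direct sums, so Theorem \ref{abel} reduces to the following.

\begin{theorem}
If $\psi:V\to V'$ is a map of degree-wise coherent modules, then $\ker\psi$ and $\coker\psi$ are degree-wise coherent.
\end{theorem}

\begin{proof}
Write $V=F/K$ and $V'=F'/K'$, where $F$ and $F'$ are free, and $F,F',K,K'$ are generated in finite degree. The kernel of $F'\to\coker\psi$ is an extension of $\im\psi$ by $K'$, so it is generated in finite degree. Thus $\coker\psi$ is degree-wise coherent.

By Theorem \ref{main}, $\td(\im\psi)\leq\td(V')<\infty$. Theorem \ref{bounds}(1) then shows that the kernel of $F\to\im\psi$ is generated in finite degree, and hence so is its quotient $\ker\psi$. Since $\td(\ker\psi)\leq\td(V)<\infty$, Theorem \ref{main} shows that $\ker\psi$ is degree-wise coherent.
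\end{proof}

\section{An application}

Li observed in \cite{L2} that Theorem \ref{main} leads to a proof of the Noetherian property. Combining his observation with Theorem \ref{bounds} gives an elementary proof of the theorems of \cite{CEFN} and \cite{SS}. The hypothesis below holds when $k$ is Noetherian and $G$ is polycyclic-by-finite. Indeed, each $G_n$ is then polycyclic-by-finite, and the group ring of such a group over a Noetherian ring is Noetherian \cite{H}.

\begin{theorem}
Suppose that $kG_n$ is left Noetherian for all $n$. Then every submodule of a finitely generated $\FI_G$-module is finitely generated.
\end{theorem}

\begin{proof}
It suffices to treat a submodule $K$ of a finite direct sum $F$ of modules $M(kG_r)$. Each $F_n$ is a finitely generated $kG_n$-module, so a submodule of $F$ is finitely generated as soon as it is generated in finite degree.

The torsion elements of $F/K$ form a submodule. Let $\overline K$ be its preimage in $F$. Since $F/\overline K$ has no nonzero torsion, Theorem \ref{bounds}(1) shows that $\overline K$ is finitely generated. So $\overline K/K$ is generated by finitely many torsion elements, and it vanishes in all large degrees. This says that $\td(F/K)<\infty$, and a second use of Theorem \ref{bounds}(1) shows that $K$ is finitely generated.
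\end{proof}

\end{document}
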